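# The exact endpoint for factorial discrete spherical maximal functions, and the failure of weak type (1,1) for every infinite set of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge5$. We determine the optimal Orlicz endpoint estimate for the discrete spherical maximal operator along every sequence of factorial squared radii. We also prove that the maximal operator over any $n$ discrete spheres has weak $(1,1)$ norm at least $c\log n$, and that this order is attained. In particular, no infinite set of radii gives an operator of weak type $(1,1)$.

## 1. Introduction

Fix $d\ge5$. The constants $c,C$, and the implied constants in the proofs, depend only on $d$ unless indicated. For $\lambda\in\mathbb N$ let $S_\lambda=\{n\in\mathbb Z^d:|n|^2=\lambda\}$. It is classical that $s_\lambda:=\#S_\lambda\asymp\lambda^{d/2-1}$. For $\Lambda\subset\mathbb N$ put
$$A_\lambda f(x)=\frac1{s_\lambda}\sum_{n\in S_\lambda}f(x-n),\qquad M_\Lambda f=\sup_{\lambda\in\Lambda}|A_\lambda f|.$$
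Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing. We study the estimate
$$\#\{M_\Lambda f>\alpha\}\le\sum_x\frac{|f(x)|}{\alpha}\,\phi\Big(\frac{|f(x)|}{\alpha}\Big),\tag{$E_\phi$}$$
required for all $\alpha>0$ and all finitely supported $f$. For constant $\phi$ this is weak type $(1,1)$, and we write $\|M_\Lambda\|_w$ for the best constant.

### Previous results

Let $\Lambda=\{\mu_k!\}$, where $\mu_1<\mu_2<\cdots$ are positive integers, and let $\mathcal N(t)=\#\{k:\mu_k\le t\}$. Cook [C] proved $\ell^p$ boundedness for all $p>1$ when $\mu_k=2^k$. Kesler, Lacey and Mena [KLM] proved it whenever $\log\mu_k/\log k\to\infty$, and asked about the endpoint. The best endpoint results are due to Lee, Li, Liang and Shen [LLLS]:

- For $\gamma>0$, the estimate holds with $\phi(t)=K(1+\log^+t)^\gamma$ for some $K$ if and only if $\mathcal N(t)=O((\log t)^\gamma)$.
- For every sequence it holds with $\phi(t)\asymp\log\log t+\mathcal N(t^C)$ for large $t$. This bound is never smaller than $\log\log t$.
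- Weak type $(1,1)$ forces $\mathcal N(t)-\mathcal N(C\log t)$ to be bounded. This does not exclude sequences of tower growth, and the weak type problem is left open there.

### New results

Define
$$W(t)=\max_{1\le s\le t}\#\{k:\log s<\mu_k\le s\},\qquad \Omega(t)=W(t)+\log\big(e+\mathcal N(t)\big).$$

**Theorem 1.** *Let $\Lambda=\{\mu_k!\}$ be finite or infinite.*

*(a) The estimate $(E_\phi)$ holds with $\phi(t)=C\,\Omega((2+t)^8)$.*

*(b) If $(E_\phi)$ holds for a nondecreasing $\phi\ge1$, then $\Omega(t)\le C\phi(t^C)$ for all $t\ge2$.*

*In particular, if $\phi(t^2)=O(\phi(t))$, then $(E_{K\phi})$ holds for some $K$ if and only if $\Omega(t)=O(\phi(t))$ as $t\to\infty$.*

Since $W(t)\le\mathcal N(t)\le W(t)+\mathcal N(\log t)$, the case $\phi=(1+\log^+t)^\gamma$ is the main theorem of [LLLS]. Theorem 1 also settles every finer scale. Write $\exp^{(m)}$ and $\log^{(m)}$ for $m$-fold iterates.

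- For $\mu_k=\lceil\exp^{(m)}(k)\rceil$, the optimal $\phi$ is $\log^{(m)}t$, for every $m\ge1$.
- For $\mu_1=1$, $\mu_{k+1}=\lceil e^{\mu_k}\rceil$, we have $W\le1$, and the optimal $\phi$ is $\log\log^*t$. Here $\log^*t$ is the number of logarithms needed to bring $t$ below $1$.
- For every unbounded $\phi$, all sufficiently sparse factorial sequences satisfy $(E_{C\phi})$.

The main difficulty is the necessity of the term $\log\mathcal N$. It comes from a theorem about arbitrary radii.

**Theorem 2.** *For every finite nonempty $\Lambda\subset\mathbb N$,*
$$\|M_\Lambda\|_w\ge c\log\#\Lambda .$$
*Hence $M_\Lambda$ is of weak type $(1,1)$ if and only if $\Lambda$ is finite. For every $n\ge2$ there is a set of $n$ elements with $\|M_\Lambda\|_w\le C\log n$.*

Our preliminary lemma also has a consequence away from $p=1$. There are lacunary sets for which $M_\Lambda$ is unbounded on $\ell^p$ when $p<d/(d-1)$ (Zienkiewicz; Cook and Hughes [CH]). Hughes [H, Conjecture 1 and Remark 1] conjectured boundedness for every lacunary set and every $p>d/(d-1)$. This is false.

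**Proposition 3.** *There are arbitrarily rapidly growing sequences $\Lambda$ for which $M_\Lambda$ is unbounded on $\ell^p$ for all $1\le p\le (d-1)/(d-2)$.*

### Method

Suppose $f_0,f_1\ge0$ have mean $a$, and their maximal functions are at least $1$ at most points. Suppose $f_0$ uses small radii and $f_1$ uses large ones. We construct a $\{0,1\}$-valued function $\chi$ of mean about $1/2$ with two properties. It is locally constant at the scale of the small spheres, and the large spheres reproduce it from some $\omega\ge0$ of mean at most $1/2$.

Then $(1-\chi)f_0+\omega f_1$ again has maximal function at least $1$ at most points. The large spheres also collect mass from the first term, so the second term can be multiplied by $1-ca$. Doubling the number of radii therefore replaces $a$ by $a-ca^2$, and $2^D$ radii give mean $O(1/D)$.

The alternation of scales and the periodic rearrangement in Section 4 are ideas of Buczolich and Mauldin [BM] and LaVictoire [L], who disproved weak type $(1,1)$ for averages along squares, powers and primes. The recursion is that of critical percolation on a binary tree, familiar from Kakeya constructions [BK]. The main new ingredient is the construction of $\chi$ from isotropic lines and coalescing random walks, which gives the sharp rate. The lower bound by $W$ follows [LLLS]. Theorem 1(a) uses their tail estimate with a new summation.

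## 2. Spheres in residue classes

For periodic functions and sets in $\mathbb Z^d$, the symbols $\mathbb E$ and $\mathbb P$ denote mean and density. Period $T$ means invariance under $T\mathbb Z^d$. Suppose $\Lambda$ satisfies $(E_\phi)$, $\Lambda'\subset\Lambda$ is finite, and $f\ge0$ is periodic. Truncating $f$ to large cubes gives
$$\mathbb P(M_{\Lambda'}f>1)\le\mathbb E[f\phi(f)].\tag{2.1}$$

For odd squarefree $q$ and $q$-periodic $g$, define
$$\Sigma_\lambda(q)=\{b\in(\mathbb Z/q)^d:\ |b|^2\equiv\lambda \bmod q,\ \ b\not\equiv0 \bmod p\text{ for all primes }p\mid q\},$$
$$U_{\lambda,q}g(x)=q^{1-d}\sum_{b\in\Sigma_\lambda(q)}g(x-b),\qquad \nu_{\lambda,q}(b)=\frac{\#\{n\in S_\lambda:n\equiv b \bmod q\}}{s_\lambda}.$$
The set $\Sigma_\lambda(1)$ is a single point. By the Chinese remainder theorem, $\Sigma_\lambda(q)=\prod_{p\mid q}\Sigma_\lambda(p)$ and $U_{\lambda,q}=\bigotimes_{p\mid q}U_{\lambda,p}$.

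**Lemma 4.** *Let $q$ be squarefree, with all prime factors at least $P\ge3$.*

*(i) $q^{1-d}\#\Sigma_\lambda(q)=1+O(P^{-1/2})$, and $\mathbb E|U_{\lambda,q}g-\mathbb Eg|^2\lesssim P^{-1}\mathbb E|g|^2$.*

*(ii) If $\lambda\ge q^{8d}$ and $b\in\Sigma_\lambda(q)$, then $\nu_{\lambda,q}(b)=q^{1-d}(1+O(P^{-1/2}))$.*

Part (ii) extends [LLLS, Theorem 1.6], where $q$ is a prime not dividing $\lambda$.

*Proof.* Write $e(t)=e^{2\pi it}$.

(i) Detect the condition $|b|^2\equiv\lambda \bmod p$ with additive characters. Each of the $p-1$ nontrivial characters contributes at most $p^{-d/2}$ to the multiplier of $U_{\lambda,p}$. Removing $b=0$ costs at most $p^{1-d}$. So this multiplier differs from $\mathbf 1_{\xi=0}$ by at most $p^{-3/2}$. Taking the product over $p\mid q$, the multiplier of $U_{\lambda,q}$ is $\mathbf 1_{\xi=0}+O(P^{-1/2})$. Both claims follow.

(ii) For rational $\xi$ and $(a,r)=1$, let $G(a/r,\xi)=\mathbb E_n\,e(a|n|^2/r+n\cdot\xi)$. This is $O(r^{-d/2})$, and it vanishes unless $r\xi\in\mathbb Z^d$. The approximation of Magyar, Stein and Wainger [MSW, Section 3 and Proposition 4.1] gives, uniformly in $\xi$,
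$$\lambda^{1-\frac d2}\sum_{n\in S_\lambda}e(n\cdot\xi)=\kappa\sum_{r\ge1}\sum_{a\in(\mathbb Z/r)^\times}e\Big(-\frac{a\lambda}r\Big)\sum_{l\in\mathbb Z^d}G\Big(\frac ar,\frac lr\Big)\psi(r\xi-l)\,\widehat\sigma\Big(\sqrt\lambda\big(\xi-\tfrac lr\big)\Big)+O(\lambda^{1-\frac d4}).$$
Here $\kappa=\kappa(d)>0$, $\psi$ is a fixed smooth compactly supported function equal to $1$ near $0$, and $\sigma$ is the uniform probability measure on the unit sphere. Their $\ell^2$ bound gives this at every $\xi$ because both multipliers are continuous.

Take $\xi\in q^{-1}\mathbb Z^d$. If $l/r\ne\xi$, then $|\xi-l/r|\ge1/(qr)$. Since $|\widehat\sigma(\zeta)|\lesssim|\zeta|^{-1/4}$, such terms contribute
$$\lesssim\sum_r r^{1-d/2}(qr/\sqrt\lambda)^{1/4}\lesssim q^{1/4}\lambda^{-1/8}.$$
The other terms sum to $\kappa\sum_r\mathbb E_n[\mathfrak c_r(|n|^2-\lambda)e(n\cdot\xi)]$, where $\mathfrak c_r$ is the Ramanujan sum. Fourier inversion modulo $q$ gives
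$$\lambda^{1-d/2}s_\lambda\,\nu_{\lambda,q}(b)=\kappa q^{-d}\sum_{r\ge1}J_b(r)+O(q^{1/4}\lambda^{-1/8}),\tag{2.2}$$
where $J_b(r)=\mathbb E[\mathfrak c_r(|n|^2-\lambda)\mid n\equiv b \bmod q]$.

The function $J_b$ is multiplicative. For $(r,q)=1$ it equals the unconditioned mean $J(r)=O(r^{1-d/2})$. For $p\mid q$ we have $J_b(p)=p-1$, and $J_b(p^k)=0$ when $k\ge2$. To see the last claim, replace $n$ by $n+p^{k-1}z$ modulo $p^k$ and average over $z$. Each exponential in $\mathfrak c_{p^k}$ is multiplied by $\mathbb E_z\,e(2an\cdot z/p)$, which vanishes since $n\not\equiv0 \bmod p$. Therefore
$$\sum_rJ_b(r)=q\sum_{(r,q)=1}J(r)=q\Big(\sum_rJ(r)+O(P^{-1/2})\Big).$$
The case $q=1$ of (2.2) says that $\kappa\sum_rJ(r)=\lambda^{1-d/2}s_\lambda+O(\lambda^{-1/8})$. Now divide (2.2) by $\lambda^{1-d/2}s_\lambda\asymp1$. For $q>1$ we have $q^{1/4}\lambda^{-1/8}\le q^{1-d}P^{-1/2}$, which proves (ii). For $q=1$ the claim is trivial. ∎

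Call $q$ *admissible* if it is squarefree and all its prime factors are at least $P_0$. We fix $P_0=P_0(d)\ge3$ so large that, for admissible $q$,
$$\#\Sigma_\lambda(q)\ge\tfrac12q^{d-1},\qquad \nu_{\lambda,q}(b)\ge\tfrac12q^{1-d}\quad\big(\lambda\ge q^{8d},\ b\in\Sigma_\lambda(q)\big).\tag{2.3}$$

The next lemma is the residue class obstruction used in [CH] and [LLLS].

**Lemma 5.** *(i) If $\Lambda$ satisfies $(E_\phi)$ and $q$ is admissible, then $\Lambda\cap[q^{8d},\infty)$ meets at most $8\phi(4q^{d-1})$ classes modulo $q$.*

*(ii) Any $m$ distinct integers in $[1,X]$, where $X\ge3$, are distinct modulo some admissible prime $p\le Cm^2\log X$.*

*Proof.* (i) Let $f=4q^{d-1}\mathbf 1_{q\mathbb Z^d}$, so that $\mathbb Ef=4/q$. By (2.3), $A_\lambda f\ge2$ on $\Sigma_\lambda(q)$, a set of density at least $1/(2q)$. These sets are disjoint for incongruent $\lambda$. Apply (2.1).

(ii) The product of the positive differences is at most $X^{m^2}$. By Chebyshev's estimate, the product of the primes in $[P_0,y]$ is at least $e^{cy}$ for large $y$. ∎

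## 3. A slowly varying set made of spheres

We first make a random walk recurrent by scheduling its coordinates. The bound on the length of the schedule will be essential. A *lazy step* takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis.

**Lemma 6.** *For every integer $H\ge2$ there is a sequence $j_1,\dots,j_m\in\{1,\dots,d\}$, with $m\le\exp^{(C)}(H)$, that has the following property. If $\Delta_0\in\mathbb Z^d$, $|\Delta_0|\le1$, and $\eta_i$ are independent lazy steps, then the walk $\Delta_i=\Delta_{i-1}+\eta_i\mathbf e_{j_i}$ visits $0$ with probability $1-O(1/H)$.*

*Proof.* By the reflection principle, a lazy walk on $\mathbb Z$ started in $[-t,t]$ is at $0$ at one of the times $1,\dots,t^4$ with probability $1-O(1/t)$.

Define deterministic routines $\mathcal R_0,\dots,\mathcal R_d$. The routine $\mathcal R_0$ does nothing. When $\mathcal R_k$ is called, let $t$ be $H$ plus the total number of steps made so far in direction $k$. The routine repeats the following $t^4$ times: make one step in direction $k$, then call $\mathcal R_{k-1}$. Our sequence is the one produced by a single call of $\mathcal R_d$.

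We claim that during any call of $\mathcal R_k$, the first $k$ coordinates vanish simultaneously at some time, with probability $1-O(k/H)$ conditionally on the past. For $k=0$ this is vacuous. At the start of a call of $\mathcal R_k$, coordinate $k$ lies in $[-t,t]$, and $t\ge H$. So with probability $1-O(1/H)$ it vanishes after one of its $t^4$ steps. The call of $\mathcal R_{k-1}$ after the first such step leaves this coordinate unchanged, and the claim follows by induction.

Each call of $\mathcal R_k$ replaces $t$ by $t+t^4\le t^5$. So if $\mathcal R_k$ is called $n_k$ times in total, then $n_d=1$ and $n_{k-1}\le H^{5^{n_k}}$. Since $m=n_0+\dots+n_{d-1}$, the bound on $m$ follows. ∎

**Proposition 7.** *There is $k_0=k_0(d)$ such that the following holds with $F(Y)=\exp^{(k_0)}(Y)$. For all integers $Y\ge P_0$ and $\lambda\ge1$, there are a squarefree $r>1$ with all prime factors in $[Y^{10d},F(Y)]$, and $r$-periodic functions $\chi:\mathbb Z^d\to\{0,1\}$ and $\omega\ge0$, such that:*

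*(i) $\mathbb E\omega\le\frac12$ and $\mathbb E\chi=\frac12+O(1/Y)$;*

*(ii) for $x$ outside an $r$-periodic set of density $O(1/Y)$, we have $U_{\lambda,r}\omega(x)\ge\chi(x)$, and $\chi$ is constant on $x+[-Y,Y]^d$.*

*Proof.* **Step 1: one prime.** Let $p$ be an odd prime. Choose $v\in\mathbb F_p^d\setminus\{0\}$ with $|v|^2=0$, which is possible since $d\ge3$. Call $x\in\mathbb F_p^d$ *regular* if $x\cdot v\ne0$. For regular $x$ put
$$u(x)=\frac{|x|^2-\lambda}{2\,x\cdot v}\in\mathbb F_p.$$
Then $|x-u(x)v|^2=\lambda$ and $(x-u(x)v)\cdot v\neq0$, so $x-u(x)v\in\Sigma_\lambda(p)$. Also $u(x+tv)=u(x)+t$, so $u$ is uniformly distributed on the regular points.

Partition $\mathbb F_p=I_0\cup I_1$ with $\#I_1=(p-1)/2$. Let $\beta(x)=1$ if $x$ is regular and $u(x)\in I_1$, and let $\beta(x)=0$ otherwise. For $\varepsilon\in\{0,1\}$ put $\omega^\varepsilon=p^{d-1}\mathbf 1_{\{uv:\,u\in I_\varepsilon\}}$. Then
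$$\mathbb E\beta=\tfrac12+O(1/p),\qquad\mathbb E\omega^\varepsilon=\#I_\varepsilon/p,\qquad \big(U_{\lambda,p}\,\omega^{\beta(x)}\big)(x)\ge1\ \text{ for regular }x.\tag{3.1}$$

We claim that, for $h\in\mathbb Z^d$ with $0<|h|^2<p$,
$$\mathbb P\big(\beta(x)=\varepsilon,\ \beta(x+h)=\varepsilon'\big)=\tfrac14+O(p^{-1/2})\qquad(\varepsilon,\varepsilon'\in\{0,1\}).\tag{3.2}$$
Fix $u,u'\in\mathbb F_p$ and put $w=h+(u-u')v$. Since $|h|^2\ne0$ in $\mathbb F_p$, we have $w\ne0$. If $u(x)=u$ and $u(x+h)=u'$, then $y=x-uv$ satisfies
$$|y|^2=\lambda,\qquad 2y\cdot w+|w|^2=0.$$
The second equation defines an affine hyperplane. On it, $|y|^2$ is a quadratic polynomial whose quadratic part has rank at least $d-2\ge3$. By the Gauss sum bound, it equals $\lambda$ on a proportion at most $p^{-1}+p^{-3/2}$ of the hyperplane. Thus each pair $(u,u')$ occurs with probability at most $p^{-2}(1+p^{-1/2})$.

Irregular points have density $1/p$. Hence each of the four probabilities in (3.2) is at most $\frac14+O(p^{-1/2})$. They sum to $1$, so (3.2) follows.

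**Step 2: many primes.** Take $j_1,\dots,j_m$ from Lemma 6 with $H=Y^{d+1}$. Let $p_1,\dots,p_{m+1}$ be the first $m+1$ primes above $P=(mY)^{10d}$, and let $r$ be their product. By Bertrand's postulate they are at most $2^{m+1}P$, which is at most $F(Y)$ for suitable $k_0$. Let $\beta_i$ and $\omega_i^\varepsilon$ be the functions of Step 1 for $p_i$, regarded as functions on $\mathbb Z^d$. Define
$$z_0(x)=x,\qquad z_i(x)=z_{i-1}(x)+\beta_i(z_{i-1}(x))\,\mathbf e_{j_i},\qquad\chi(x)=\beta_{m+1}(z_m(x)).$$
For $\varepsilon\in\{0,1\}^m$ let $\tau_i(\varepsilon)=\sum_{l\le i}\varepsilon_l\mathbf e_{j_l}$, and set
$$\omega(x)=\sum_{\varepsilon\in\{0,1\}^m}\omega^1_{m+1}\big(x+\tau_m(\varepsilon)\big)\prod_{i=1}^m\omega_i^{\varepsilon_i}\big(x+\tau_{i-1}(\varepsilon)\big).$$
The factors in each term have coprime periods, and $\mathbb E\omega_i^0+\mathbb E\omega_i^1=1$. Hence $\mathbb E\omega=\mathbb E\omega^1_{m+1}\le\frac12$.

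The displacement $z_{i-1}(x)-x$ depends only on $x$ modulo $p_1\cdots p_{i-1}$. Conditionally on this residue, $z_{i-1}(x)$ is therefore uniform modulo $p_i$. With $i=m+1$ this gives $\mathbb E\chi=\frac12+O(1/P)$, proving (i).

It also shows that, outside a set of density at most $(m+1)/P$, every $z_{i-1}(x)$ is regular modulo $p_i$. Take such an $x$ with $\chi(x)=1$, and keep only the term of $\omega$ with $\varepsilon_i=\beta_i(z_{i-1}(x))$ for all $i$. The operator $U_{\lambda,r}$ acts on this term factor by factor, so (3.1) gives $U_{\lambda,r}\omega(x)\ge1$.

**Step 3: coalescence.** Fix $l$ and let $\Delta_i=z_i(x+\mathbf e_l)-z_i(x)$. Then $|\Delta_i|^2\le(m+1)^2<P$, and
$$\Delta_i-\Delta_{i-1}=\big[\beta_i(z_{i-1}(x)+\Delta_{i-1})-\beta_i(z_{i-1}(x))\big]\mathbf e_{j_i}.$$
If some $\Delta_i$ is zero, then so are all later ones, and $\chi(x+\mathbf e_l)=\chi(x)$.

Condition on $x$ modulo $p_1\cdots p_{i-1}$, which determines $\Delta_0,\dots,\Delta_{i-1}$. If $\Delta_{i-1}\ne0$, then by (3.2) the bracket is within $O(P^{-1/2})$ of a lazy step in total variation. So, until it reaches $0$, the walk can be coupled with that of Lemma 6, with failure probability $O(mP^{-1/2})$. Consequently
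$$\mathbb P\big(\chi(x+\mathbf e_l)\ne\chi(x)\big)\lesssim H^{-1}+mP^{-1/2}\lesssim Y^{-d-1}.$$
A union bound over the $O(Y^d)$ lattice edges of $x+[-Y,Y]^d$ completes (ii). ∎

## 4. Trees of radii

For $Y\ge P_0$, let $Q(Y)$ be the product of all primes in $[P_0,F(Y)]$. It is admissible, it satisfies $Y\le Q(Y)\le4^{F(Y)}$, and $Q(Y)\mid Q(Y')$ whenever $Y\le Y'$.

A *tree of depth $0$* is a set consisting of one integer that is at least $P_0$. A *tree of depth $D+1$* is a union $\Gamma_0\cup\Gamma_1$ of two trees of depth $D$ with the following property: if $Y=\max\Gamma_0$, then all elements of $\Gamma_1$ exceed $Q(Y)^{8d}$ and are congruent to one another modulo $Q(Y)$.

For the induction we need lower bounds on individual residue classes of a sphere. Put
$$A_\lambda^{q,b}f(x)=\frac1{s_\lambda}\sum_{n\in S_\lambda,\ n\equiv b \bmod q}f(x-n).$$
Call $x$ *good for $(f,\Gamma,q)$* if there is $\lambda\in\Gamma$ such that
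$$A_\lambda^{q,b}f(x)\ge q^{1-d}\quad\text{for all }b\in\Sigma_\lambda(q).$$
For $q=1$ and $f\geq0$, this says that $M_\Gamma f(x)\ge1$. Let $a_D=64/(D+32)$, so that $a_0=2$ and $a_{D+1}\ge a_D-a_D^2/64$.

**Proposition 8.** *There is $C_1=C_1(d)$ with the following property. Let $\Gamma$ be a tree of depth $D$, let $q$ be admissible, and suppose $\min\Gamma\ge\max\{q^{8d},C_1(D+1)^2\}$. Then there is $f\ge0$, with a period at most $(\max\Gamma)/q$ and with $\mathbb Ef=a_D$, such that*
$$\mathbb P\big(x\text{ is not good for }(f,\Gamma,q)\big)\le C_1\sum_{\lambda\in\Gamma,\ \lambda<\max\Gamma}\frac1\lambda.$$

*Proof.* For $D=0$ take $f\equiv2$ and use (2.3). In the inductive step, no implied constant depends on $C_1$.

Let $\Gamma=\Gamma_0\cup\Gamma_1$ have depth $D+1$, and put $Y=\max\Gamma_0$. Take $r,\chi,\omega$ from Proposition 7, applied to $Y$ and any element of $\Gamma_1$. Since $q\le Y$, the number $qr$ is admissible and divides $Q(Y)$. Hence $\min\Gamma_1\ge(qr)^{8d}$, and $U:=U_{\lambda,r}$ is the same operator for all $\lambda\in\Gamma_1$.

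By induction there are a function $f_0$ for $(\Gamma_0,q)$, with period $T_0\le Y$, and a function $f_1$ for $(\Gamma_1,qr)$, with period $T_1\le(\max\Gamma)/(qr)$. Both have mean $a_D$. Let $\delta_0,\delta_1$ be the densities of their sets of points that are not good. By averaging over translates of $f_1$, we may assume that
$$\mathbb E[\omega f_1]\le\mathbb E\omega\,\mathbb Ef_1\le a_D/2 .$$

**Rearranging $f_0$.** Let $g$ be the $r$-periodic function that equals $(1-\chi)f_0$ on the box $B=[0,r)^d$. Cover $B$ by cubes of the grid of side $T_0$. The function $f_0$ has mean $a_D\le2$ on each cube. A cube on which $\chi$ is not constant lies in the exceptional set of Proposition 7. Since $r\ge Y^{10d}$, all but a proportion $O(1/Y)$ of the cubes lie inside $B$ and have $\chi$ constant on them. Hence
$$\mathbb Eg=a_D/2+O(1/Y).$$
Also $0\le g\le\max f_0\le2Y^d$. Lemma 4(i) with $P=Y^{10d}$ gives $\mathbb E|Ug-\mathbb Eg|^2\lesssim Y^{-8d}$. By Chebyshev's inequality, $|Ug-\mathbb Eg|\le 1/Y$ outside a set of density $O(1/Y)$. Since $Y\ge C_1(D+2)^2$, for large $C_1$ we get
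$$Ug\ge a_D/4\quad\text{outside a set of density }O(1/Y).\tag{4.1}$$

**The new function.** Put
$$f=g+(1-a_D/8)\,\omega f_1.$$
It has period $rT_1\le(\max\Gamma)/q$. For large $C_1$,
$$\mathbb Ef\le a_D-a_D^2/16+O(1/Y)\le a_D-a_D^2/64\le a_{D+1}.$$
Adding a nonnegative constant makes the mean exactly $a_{D+1}$ and preserves good points. So it remains to find the good points of $f$.

**Good points.** Let $\bar x\in B$ be the representative of $x$ modulo $r$. Discard $x$ in each of the following cases:

- $x$ is exceptional in Proposition 7(ii) or in (4.1);
- $x$ is not good for $(f_1,\Gamma_1,qr)$;
- $\bar x$ is not good for $(f_0,\Gamma_0,q)$;
- $\bar x+[-Y,Y]^d\not\subset B$.

The good set of $f_0$ has period $T_0$. So the discarded set has density at most $\delta_0+\delta_1+O(1/Y)$, which is within the required bound when $C_1$ is large. We show that every remaining $x$ is good for $(f,\Gamma,q)$.

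If $\chi(x)=0$, then $f(x-n)\ge g(\bar x-n)=f_0(\bar x-n)$ whenever $|n|^2\le Y$. So the $\lambda\in\Gamma_0$ that works for $f_0$ at $\bar x$ also works for $f$ at $x$.

If $\chi(x)=1$, take the $\lambda\in\Gamma_1$ that works for $f_1$ at $x$. Let $b\in\Sigma_\lambda(q)$. For $b'\in\Sigma_\lambda(r)$, the pair $(b,b')$ belongs to $\Sigma_\lambda(qr)$. Since $g$ and $\omega$ have period $r$, (2.3) gives
$$\begin{aligned}A_\lambda^{q,b}f(x)&\ge\sum_{b'\in\Sigma_\lambda(r)}\Big[g(x-b')\,\nu_{\lambda,qr}(b,b')+\Big(1-\frac{a_D}8\Big)\omega(x-b')\,A_\lambda^{qr,(b,b')}f_1(x)\Big]\\&\ge q^{1-d}\Big[\frac12Ug(x)+\Big(1-\frac{a_D}8\Big)U\omega(x)\Big]\ \ge\ q^{1-d}.\end{aligned}$$
The last step uses $Ug(x)\ge a_D/4$ and $U\omega(x)\ge1$. ∎

**Corollary 9.** *If $\Lambda$ contains a tree of depth $D+1$, and $D$ is sufficiently large in terms of $d$, then $\|M_\Lambda\|_w\ge D/256$.*

*Proof.* The upper half $\Gamma_1$ of the tree has depth $D$. Its minimum exceeds $2^D$, and its consecutive elements have ratio at least $2$. Apply Proposition 8 to $\Gamma_1$ with $q=1$. We obtain $f$ of mean $a_D$ with $M_{\Gamma_1}f\ge1$ on a set of density at least $1-2C_12^{-D}\ge\frac12$. Applying (2.1) to $2f$ gives $\frac12\le2a_D\|M_\Lambda\|_w$. ∎

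## 5. The lower bound in Theorem 2

Let $\Lambda$ be finite and nonempty, and put $K=\|M_\Lambda\|_w$. Testing on a point mass shows that $K\ge1$. Let $R=\lfloor8K\rfloor$. We prove that $\#\Lambda\le e^{CK}$.

**Step 1: a separated subset.** Put $\theta=1/(16d)$ and $X_0=(C_2K)^{32d}$, where $C_2$ is large. For $X\ge X_0$, the interval $[X,\exp(X^\theta)]$ contains at most $R$ elements of $\Lambda$. Otherwise, by Lemma 5(ii), some $R+1$ of them would be distinct modulo an admissible prime
$$p\le C(R+1)^2X^\theta\le X^{2\theta}.$$
Since $p^{8d}\le X$, this would contradict Lemma 5(i).

A bounded number of iterations of $X\mapsto\exp(X^\theta)$ takes any $X\ge X_0$ beyond $Q(X)^{8d}$. Here we use that $k_0$ depends only on $d$. So $[X,Q(X)^{8d}]$ contains $O(K)$ elements of $\Lambda$. A greedy selection now gives $S\subset\Lambda\cap[X_0,\infty)$ such that
$$\#\Lambda\le X_0+CK\,\#S,\qquad \lambda>Q(Y)^{8d}\ \text{ whenever }Y,\lambda\in S\text{ and }Y<\lambda.\tag{5.1}$$

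Say that $S'\subset S$ has *width at most $w$* if, for every $Y\in S'$, the set $\{\lambda\in S':\lambda>Y\}$ meets at most $w$ classes modulo $Q(Y)$. This property passes to subsets. By Lemma 5(i) and (5.1), $S$ has width at most $R$.

**Step 2: finding a tree.** We claim that, for integers $w\ge1$, every $S'\subset S$ of width at most $w$ with $\#S'\ge3^D2^w$ contains a tree of depth $D$. This is clear for $D=0$. Assume it for $D$ and all $w$, and suppose $\#S'\ge3^{D+1}2^w$.

The first $3^D2^w$ elements of $S'$ contain a tree $\Gamma_0$ of depth $D$. Let $Y=\max\Gamma_0$. At least $3^D2^{w+1}$ elements of $S'$ exceed $Y$. Split them into their classes $Z_1,\dots,Z_l$ modulo $Q(Y)$, where $l\le w$, ordered so that $\max Z_1>\dots>\max Z_l$.

The class $Z_i$ has width at most $w-i+1$. Indeed, let $Y'\in Z_i$. The maxima of $Z_1,\dots,Z_{i-1}$ all exceed $Y'$. Since $Q(Y)\mid Q(Y')$, they lie in $i-1$ distinct classes modulo $Q(Y')$, and none of these classes meets $Z_i$.

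Since $\sum_{i\le l}2^{w-i+1}<2^{w+1}$, some $Z_i$ has at least $3^D2^{w-i+1}$ elements. By induction it contains a tree $\Gamma_1$ of depth $D$. By (5.1), $\Gamma_0\cup\Gamma_1$ is a tree of depth $D+1$. This proves the claim.

**Step 3: conclusion.** By Corollary 9, every tree in $S$ has depth $O(K)$. Step 2 gives $\#S\le3^{CK}2^{8K}$, and then (5.1) gives $\#\Lambda\le e^{CK}$. ∎

## 6. Proof of Theorem 1

We use the following count in both directions. For each fixed $\eta>0$ and all $s\ge2$,
$$\#\{k:\mu_k\le s,\ \mu_k!>s^\eta\}\le2W(s)+O_\eta(1).\tag{6.1}$$
Indeed, for large $s$, every such $\mu_k$ lies in $(\log\log s,\log s]$ or in $(\log s,s]$.

### Part (b)

Assume $(E_\phi)$, and let $s$ be large. There are at most $s$ numbers $\mu_k!$ with $\log s<\mu_k\le s$, and each is at most $s^s$. By Lemma 5(ii), they are distinct modulo an admissible prime $p\le s^4$. Each is at least $(\mu_k/e)^{\mu_k}\ge s^{32d}\ge p^{8d}$. By Lemma 5(i), their number is at most $8\phi(4s^{4d})$. For bounded $s$ the count is bounded. Since $\phi\ge1$, we obtain
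$$W(t)\le C\phi(t^C)\qquad(t\ge2).\tag{6.2}$$

Next let $\Lambda_t=\Lambda\cap[1,t]$, and let $f\ge0$ be finitely supported. The number of points within distance $\sqrt t$ of $\{f>t^{d/2}\}$ is $O(\|f\|_1)$. At all other points, $M_{\Lambda_t}f=M_{\Lambda_t}(f\mathbf 1_{f\le t^{d/2}})$. Applying $(E_\phi)$ at level $1$ and using homogeneity gives
$$\|M_{\Lambda_t}\|_w\le C+\phi(t^{d/2}).$$
By the lower bound in Theorem 2, $\log(e+\#\Lambda_t)\le C\phi(t^{d/2})$. By (6.1), $\mathcal N(t)\le\#\Lambda_t+2W(t)+C$. Together with (6.2), these bounds give $\Omega(t)\le C\phi(t^C)$. ∎

### Part (a)

We quote two results. The first is [LLLS, Proposition 3.7], applied to the sequence of all integers greater than $N^3$. For every integer $N\ge2$ there are operators $V_N,R_N$ with nonnegative values such that, for finitely supported $f$,
$$\sup_{\mu>N^3}|A_{\mu!}f|\le V_Nf+R_Nf,\qquad\|V_Nf\|_{1,\infty}\lesssim\|f\|_1,\qquad\|R_Nf\|_2\lesssim N^{-1/2}\|f\|_2.\tag{6.3}$$
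The second is the Stein–Weiss inequality [SW], in the form of [LLLS, Lemma 4.1]. For $u_j\ge0$,
$$\Big\|\sum_{j\ge1}u_j\Big\|_{1,\infty}\lesssim\sum_{j\ge1}\log(j+1)\|u_j\|_{1,\infty}.\tag{6.4}$$

We may assume that $f\ge0$ and $\alpha=1$. Put $s(y)=(2+f(y))^8$. We split $f$ at heights adapted to the sequence.

Let $i_1<i_2<\cdots$ list the integers $i\ge1$ for which $(8^i,8^{i+1}]$ contains some $\mu_k$, and put $N_j=2^{i_j}$. Let $j(y)$ be the least $j$ with $f(y)^2\le N_j$, if there is one. Set $f_j=f\mathbf 1_{\{y:\,j(y)=j\}}$.

Suppose $j(y)=j\ge2$. Every $\mu_k\le N_j^3$ then satisfies $\mu_k\le8N_{j-1}^3\le8f(y)^6\le s(y)$, and there are at least $j-1$ such $\mu_k$. If $j(y)=1$, every $\mu_k\le N_1^3$ is at most $8\le s(y)$. If $j(y)$ does not exist, the same reasoning shows that all $\mu_k$ are at most $s(y)$. Therefore
$$j(y)\le1+\mathcal N(s(y))\quad\text{whenever }j(y)\text{ exists},\tag{6.5}$$
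and
$$M_\Lambda f\le\sum_yf(y)\sum_{\mu_k\le s(y)}A_{\mu_k!}\mathbf 1_{\{y\}}+\sum_jV_{N_j}f_j+\sum_jR_{N_j}f_j=:G_1+G_2+G_3.$$

Let $E$ be the union of the closed lattice balls with centre $y$ and radius $f(y)^{1/d}$, taken over all $y$ with $f(y)\ge1$. Then $\#E\lesssim\|f\|_1$. The terms of $G_1$ with $\mu_k!\le f(y)^{2/d}$ are supported in $E$.

For each $y$, the number of remaining terms is $O(1+W(s(y)))$. This is trivial if $f(y)\le2$. Otherwise $s(y)\le f(y)^{16}$, and (6.1) applies with $\eta=1/(8d)$. Each $A_\lambda\mathbf 1_{\{y\}}$ has mass $1$, so Markov's inequality gives
$$\#\{G_1>\tfrac13\}\lesssim\sum_yf(y)\big(1+W(s(y))\big).$$

By (6.3), (6.4) and (6.5),
$$\#\{G_2>\tfrac13\}\lesssim\sum_j\log(j+1)\|f_j\|_1\le\sum_yf(y)\log\big(e+\mathcal N(s(y))\big).$$

Finally, $f_j\le N_j^{1/2}$ and $N_j\ge2^j$. Hence
$$\|G_3\|_2\lesssim\sum_jN_j^{-1/4}\|f_j\|_1^{1/2}\lesssim\|f\|_1^{1/2},$$
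and so $\#\{G_3>\frac13\}\lesssim\|f\|_1$. Adding the three bounds proves (a). ∎

**Sharpness in Theorem 2.** Take the first $n$ terms of the sequence $\mu_1=1$, $\mu_{k+1}=\lceil e^{\mu_k}\rceil$. Then $W\le1$ and $\mathcal N\le n$. Theorem 1(a) gives $\|M_\Lambda\|_w\le C\log n$. ∎

## 7. Proof of Proposition 3

Let $\Lambda$ meet every residue class of every modulus infinitely often. Such a sequence can be chosen to grow as fast as we like. Put $\rho=(d-1)/(d-2)$. For admissible $q$ let
$$f=\prod_{p\mid q}f_p,\qquad f_p=1+p^{d-2}\mathbf 1_{p\mathbb Z^d}.$$
Then $\mathbb Ef_p^\rho=1+1/p+O(p^{-2})$.

Choose a finite $\Lambda'\subset\Lambda\cap[q^{8d},\infty)$ that meets every class modulo $q$. Given $x$, take $\lambda\in\Lambda'$ with $\lambda\equiv|x|^2 \bmod q$. Then $x\in\Sigma_\lambda(p)$ for each $p\mid q$ with $x\notin p\mathbb Z^d$. By (2.3) and the proof of Lemma 4(i),
$$M_{\Lambda'}f(x)\ge\frac12\prod_{p\mid q}U_{\lambda,p}f_p(x)\ge\frac12\prod_{p\mid q}\Big(1-p^{-3/2}+\frac1p\mathbf 1_{x\notin p\mathbb Z^d}\Big).$$
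The factors are independent, so
$$\frac{\mathbb E(M_{\Lambda'}f)^\rho}{\mathbb Ef^\rho}\gtrsim\prod_{p\mid q}\frac{1+\rho/p}{1+1/p}.$$
This is unbounded in $q$, because $\rho>1$ and $\sum_p1/p=\infty$. Truncating to large cubes shows that $M_\Lambda$ is unbounded on $\ell^\rho$. Interpolation with the trivial $\ell^\infty$ bound excludes all smaller exponents. ∎
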